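\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\sq}{\operatorname{sq}}
\newcommand{\tr}{\operatorname{tr}}

\title{Necessary and sufficient conditions for the convergence of the spectrum of random kernel matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Abstract}

We study the eigenvalues of the matrix obtained by evaluating a symmetric kernel at pairs of independent random points. Koltchinskii and Gin\'e proved that they converge to those of the associated integral operator when the kernel is square integrable. We determine all the kernels for which they converge. Convergence in probability to a deterministic limit holds if and only if the kernel defines a compact operator and satisfies an explicit tail condition, and this class is strictly larger than the square integrable one. For almost sure convergence, on the contrary, square integrability is necessary: without it the spectral radius is almost surely unbounded. The proof rests on a finite sample inequality that needs neither positivity nor any decay of the eigenvalues. We apply the results to covariance kernels of infinite trace and to Riesz kernels.

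\paragraph{Keywords:} kernel matrix, integral operator, law of large numbers, Nystr\"om method, singular kernel.

\section{Introduction}

The eigenvalues of an integral operator are rarely known in closed form. A standard way to compute them is to sample $n$ points and to diagonalize the matrix of the values of the kernel. This is the basis of the Nystr\"om method in Gaussian process regression \cite{WS01} and of kernel principal component analysis. The same matrices are known in physics as Euclidean random matrices \cite{MPZ99}. Many kernels of interest, such as Green functions, are singular on the diagonal, and it is then unclear whether the method is consistent.

In the statistical literature, the kernel is usually a covariance kernel of finite trace. Consistency then follows from the law of large numbers in a Hilbert space \cite{DPR82}, and error bounds are available under further assumptions \cite{Br06,RBD10}. In the theory of graph limits, the spectrum converges for bounded kernels \cite{BCLSV12}, and the fluctuations of the largest eigenvalue are studied in \cite{CH24}. For kernels that are only integrable, one has convergence in the cut distance \cite{BCCZ19}, which does not control the eigenvalues.

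The most general result is that of Koltchinskii and Gin\'e \cite{KG00}, extended to Markov chains in \cite{AB15}. It states that the spectrum converges almost surely in $\ell_2$ when the kernel is square integrable. This assumption is forced by the metric, since the squared $\ell_2$ norm of the spectrum is an average of squared values of the kernel. It is therefore left open which kernels have convergent eigenvalues, in the ordinary sense of uniform convergence of the ordered eigenvalues. To our knowledge, no necessary and sufficient condition was known, either in probability or almost surely.

The main theorem below answers this question for an arbitrary measurable kernel, in the uniform metric and in every $\ell_p$ with $p>2$. We also characterize the kernels whose matrices are bounded in probability, and those whose matrices are bounded almost surely. The criteria involve a truncation of the kernel row by row. Truncations of this type come from the limit theory of $U$-statistics \cite{LZ00,GKLZ01}.

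We first introduce the model and the tail function that governs it. We then state the theorems, and illustrate them with examples on both sides of the criterion. Last, we give two applications. The complete proofs are in Appendix \ref{app}.

\section{Random kernel matrices}

Let $X,X',X_1,X_2,\dots$ be independent with law $\mu$ on a measurable space $S$, and let $h:S^2\to\mathbb R$ be symmetric and measurable. We may assume that the $\sigma$-field is countably generated. The kernel matrix is
\begin{equation}
H_n=H_n(h)=\frac1n\big[h(X_i,X_j)\one_{i\ne j}\big]_{1\le i,j\le n}.
\end{equation}
The diagonal is removed as in \cite{KG00}. It is restored in Section \ref{gram}.

We say that $h$ is \emph{the kernel of} a bounded operator $T$ on $L^2(\mu)$ if $\E|h(X,X')|<\infty$ and $\langle f,Tg\rangle=\E[h(X,X')f(X)g(X')]$ for all bounded $f,g$.

For a symmetric matrix or a compact self-adjoint operator $A$, we list the positive eigenvalues as $\lambda_1(A)\ge\lambda_2(A)\ge\dots$ and the negative ones as $\lambda_{-1}(A)\le\lambda_{-2}(A)\le\dots$. Both lists are completed by zeros, and $\lambda(A)=(\lambda_k(A))_{k\ne0}$. The Schatten class $\mathcal S_p$ consists of the compact operators with $\lambda(A)\in\ell_p$, so that $\mathcal S_\infty$ contains all of them. We use the inequalities of Weyl and of Hoffman and Wielandt \cite{BE94}:
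\begin{equation}\label{HW}
\|\lambda(A)-\lambda(B)\|_\infty\le\|A-B\|,\qquad \|\lambda(A)-\lambda(B)\|_2\le\|A-B\|_{\HS}.
\end{equation}

The behavior of $H_n$ depends on the size of its rows. For $t>0$ we define
\begin{equation}
r_t(x)=\frac1t\,\E\big[\min(h(x,X')^2,t^2)\big],\qquad m(x)=\sup\{t\ge1:\ r_t(x)>1\},
\end{equation}
with $m(x)=1$ if the set is empty. Thus $m(x)\in[1,\infty]$, and $r_t(x)\le1$ whenever $t\ge m(x)$. Informally, $m(x)$ is the sample size beyond which the row of the point $x$ ceases to be large. The \emph{tail function} of $h$ is $\kappa=a+b$, where
\begin{equation}\label{kappa}
a(t)=t\,\PP\big(m(X)>t\big),\qquad b(t)=t^2\,\PP\big(|h(X,X')|>t,\ m(X)\le t,\ m(X')\le t\big).
\end{equation}
In a sample of size $t$, the term $a(t)$ counts the large rows, and the term $b(t)$ counts the large entries outside these rows. Note that $\kappa(t)\le t+t^2$, so $\kappa$ is locally bounded.

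\section{Convergence of the spectrum}

The main result is the following weak law of large numbers.

\begin{theo}\label{weak}
Let $h$ be a symmetric measurable kernel and let $2<p\le\infty$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] There is a deterministic $\lambda\in\ell_p$ such that $\|\lambda(H_n)-\lambda\|_p\to0$ in probability.
\item[(ii)] $h$ is the kernel of an operator $T\in\mathcal S_p$, and $\kappa(t)\to0$ as $t\to\infty$.
\end{enumerate}
When they hold, $\lambda=\lambda(T)$.
\end{theo}

We outline the argument here. The details are in Sections \ref{A1} to \ref{A5}.

\medskip
\emph{Sketch of Proof.} We set the kernel to zero where $|h|$ or $m$ exceeds $t$, and call $T_t$ the operator of the truncated kernel. If $\kappa\to0$, the truncation at $t=n$ leaves $H_n$ unchanged with probability tending to one. The Hilbert--Schmidt norm of $T_n$ may diverge, so the theorem of \cite{KG00} cannot be used to compare $H_n$ with $T_n$. We use instead Proposition \ref{finite} below, in which this norm does not appear.

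We then compare $T_n$ with $T$ by two variational bounds. A fixed finite-dimensional space of test functions gives a lower bound for the positive eigenvalues of $T_n$. For the upper bound we split the spectrum of $T_n$ at a level $\varepsilon$. The eigenfunctions above this level are bounded by $\sqrt n/\varepsilon$, which is small enough for the discarded part of the kernel to be negligible on their span.

Conversely, deleting a large row changes the spectrum by a definite amount. A deterministic limit is therefore incompatible with large rows, and a second moment argument turns this into $\kappa\to0$. $\blacksquare$

\paragraph{Remark 1} Let $R_n$ be the largest Euclidean norm of a row of $H_n$. The proof shows that $\kappa\to0$ if and only if $R_n\to0$ in probability. Hence large rows are the only obstruction to consistency for a compact operator.

\medskip
The finite sample inequality is stated in terms of the signed square $\sq(u)=u|u|$, applied to each term of a sequence.

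\begin{prop}\label{finite}
Let $g\in L^4(\mu\otimes\mu)$ be symmetric, with integral operator $T_g$. Put
\[
v(x)=\E\,g(x,X')^2,\qquad V=\E\,v(X)^2,\qquad W=\E\,g(X,X')^4,\qquad \Delta_n(g)=\frac Vn+\frac W{n^2}.
\]
Then, for every $n\ge2$,
\begin{equation}\label{main}
\E\,\big\|\sq\lambda(H_n(g))-\sq\lambda(T_g)\big\|_2^2\le84\,\Delta_n(g).
\end{equation}
\end{prop}

Since $|u-u'|^2\le2|\sq(u)-\sq(u')|$, it follows that
\begin{equation}\label{four}
\E\,\|\lambda(H_n(g))-\lambda(T_g)\|_4^4\le336\,\Delta_n(g).
\end{equation}

\paragraph{Remark 2} The order of (\ref{main}) cannot be improved in general. Counting closed paths of length four gives $\E\tr H_n(g)^4\ge\frac49\Delta_n(g)$ for $n\ge3$. By the triangle inequality, the left side of (\ref{main}) is then at least $\Delta_n(g)/9$ whenever $\tr T_g^4\le\Delta_n(g)/9$.

\medskip
The next theorem is the bounded version of Theorem \ref{weak}.

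\begin{theo}\label{tight}
The sequence $\|H_n\|$ is bounded in probability if and only if $h$ is the kernel of a bounded operator and, for some $c>0$, the tail function of $ch$ is bounded.
\end{theo}

The almost sure problem has a different answer.

\begin{theo}\label{strong}
If $\E\,h(X,X')^2=\infty$, then $\limsup_n\|H_n\|=\infty$ almost surely.
\end{theo}

\paragraph{Remark 3} If $\E\,h(X,X')^2<\infty$, then $\|\lambda(H_n)-\lambda(T)\|_2\to0$ almost surely \cite[Theorem 3.1]{KG00}. With Theorem \ref{strong} this gives a dichotomy: almost surely, either the whole spectrum converges in $\ell_2$, or the spectral radius is unbounded.

\section{Examples}

\paragraph{Example 1 (Stationary kernels)} Let $\mu$ be uniform on the torus $\mathbb T^d$, and let $h(x,y)=f(x-y)$ with $f$ even. Put $\omega(t)=t^2\mu(|f|>t)$.

The function $m$ is constant. If $\kappa$ is bounded, this constant is finite. It is also finite if $\omega$ is bounded, because then $tr_t=O(\log t)$. In both cases $\kappa(t)=\omega(t)$ for $t\ge m$. Moreover, a bounded $\omega$ implies that $f\in L^q$ for all $q<2$. The convolution operator then lies in every $\mathcal S_p$ with $p>2$, by the Hausdorff--Young inequality. We conclude that:
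\begin{itemize}
\item the spectrum converges almost surely if and only if $f\in L^2$;
\item it converges in probability to a deterministic limit if and only if $\omega(t)\to0$;
\item it is bounded in probability if and only if $\omega$ is bounded.
\end{itemize}

\paragraph{Example 2 (Riesz kernels)} Take $f(x)=|x|^{-\alpha}$ with $0<\alpha<d$, where $|x|$ is the distance to the origin. The operator is always compact. The spectrum is consistent for $\alpha<d/2$, bounded in probability but inconsistent for $\alpha=d/2$, and not bounded in probability for $\alpha>d/2$. For the Newtonian singularity $|x|^{2-d}$, these three cases are $d=3$, $d=4$ and $d\ge5$.

For $f(x)=|x|^{-d/2}\log^{-\beta}(e+1/|x|)$, the function $\omega(t)$ is of order $(\log t)^{-2\beta}$. If $0<\beta\le1/2$, the spectrum converges in probability, while $\|H_n\|$ is almost surely unbounded.

\paragraph{Example 3 (The condition on the rows cannot be dropped)} Let $\mu$ be uniform on $[0,1]\times\mathbb T$. For $k\ge3$ put $t_k=2^{2^k}$ and
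\[
f_k(s)=2\Big(\frac{t_k}{|s|\log t_k}\Big)^{1/2}\one\{t_k^{-1}<|s|\le t_k^{-1/2}\}.
\]
These functions have disjoint supports, and $f_k\le t_k$, $\|f_k\|_2^2=4t_k$, $\|f_k\|_1\le8t_k^{1/4}$. Define
\[
h\big((u,s),(u',s')\big)=\sum_{k\ge3}\one\{\min(u,u')\le1/t_k\}\,f_k(s-s').
\]
The $k$-th term has operator norm at most $(2/t_k)^{1/2}\|f_k\|_1\le12\,t_k^{-1/4}$, so the operator is compact. Furthermore,
\[
t^2\,\PP(h>t)\le16\sum_{k:\,t_k>t}\frac1{\log t_k}\longrightarrow0.
\]
However, $r_{t_k}(u,s)\ge4$ for $u\le1/t_k$, and so $a(t_k)\ge1$. The spectrum is not consistent. Thus the moment condition of Example 1 is not sufficient without stationarity.

\section{Applications}

\subsection{Covariance kernels of infinite trace}\label{gram}

Let $h$ be positive semidefinite and put $w(x)=h(x,x)$. We consider the full Gram matrix $G_n=n^{-1}[h(X_i,X_j)]_{i,j\le n}$. The classical assumption is $\E\,w(X)<\infty$, and it can be weakened as follows.

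\begin{prop}\label{cov}
The sequence $\lambda(G_n)$ converges in probability in $\ell_\infty$ to a deterministic limit if and only if $h$ is the kernel of a compact operator $T$ and $t\,\PP(w(X)>t)\to0$. The limit is then $\lambda(T)$.
\end{prop}

\emph{Proof.} The condition on $w$ is equivalent to $\|G_n-H_n\|=\max_iw(X_i)/n\to0$ in probability.

Assume that the two conditions hold. Let $f$ be bounded and supported in $\{w\le M\}$. Apply the Gram matrix of $(x,X_1,\dots,X_n)$ to the vector $(c,f(X_1)/n,\dots,f(X_n)/n)$, take expectations, and let $n\to\infty$. This gives
\[
c^2w(x)+2c\,\E[h(x,X')f(X')]+\langle f,Tf\rangle\ge0\qquad\text{for all }c\in\mathbb R.
\]
Choosing $f=h(x,\cdot)\one\{w\le M\}$ and letting $M\to\infty$, we get $\E\,h(x,X')^2\le\|T\|w(x)$. Hence $m\le\max(1,\|T\|w)$, and $a(t)\to0$.

Next, $|h(x,y)|>t$ forces $w(x)>t$ or $w(y)>t$. Also $\PP(|h(x,X')|>t)\le1/t$ when $m(x)\le t$. Therefore $b(t)\le2t\,\PP(w(X)>t)\to0$, and Theorem \ref{weak} applies.

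Conversely, assume that $\lambda(G_n)$ has a deterministic limit. If $A'$ is obtained from $A$ by deleting the index $i$, convexity gives $\tr(A-\varepsilon)_+\ge\tr(A'-\varepsilon)_++A_{ii}-\varepsilon$. The subsampling argument of Lemma \ref{del}, applied to this functional, shows that $\max_iw(X_i)/n\to0$ in probability. Then $\lambda(H_n)$ converges, and $T$ exists and is compact by Theorem \ref{weak}. $\blacksquare$

\medskip
For instance, let $(E_k)_{k\ge1}$ be a partition with $\mu(E_k)=2^{-k}$, and let $h=\sum_kk^{-1}2^k\one_{E_k\times E_k}$. The eigenvalues are $1/k$, so the trace is infinite, but the Gram matrix is consistent.

\subsection{Restoring consistency by clipping}

When the criterion fails, Proposition \ref{finite} shows how to modify the matrix. Consider the Riesz kernel of Example 2 with $d/2<\alpha<d$, and let $g(x,y)=\min(|x-y|^{-\alpha},\rho^{-\alpha})$ with $\rho<1$. By Young's inequality and direct integration,
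\[
\|T-T_g\|\le C\rho^{d-\alpha},\qquad V\le C\rho^{2d-4\alpha},\qquad W\le C\rho^{d-4\alpha},
\]
where $C$ depends on $d$ and $\alpha$. The choice $\rho=n^{-1/(2d)}$ gives $\Delta_n(g)\le2C\rho^{4(d-\alpha)}$. From (\ref{HW}) and (\ref{four}) we obtain
\[
\E\,\|\lambda(H_n(g))-\lambda(T)\|_\infty=O\big(n^{-(d-\alpha)/(2d)}\big).
\]

\section{Conclusion}

We have characterized the kernels whose matrices have a convergent spectrum. Square integrability is the exact condition for the strong law, in every metric between $\ell_2$ and $\ell_\infty$. In probability and for $p>2$, it is replaced by two separate requirements: the operator must belong to the relevant Schatten class, and the rows of the matrix must be uniformly small. No positivity, smoothness or integrability is assumed in advance.

Our results concern independent points. We have not identified the limit laws that may arise when the tail function is bounded but does not vanish.

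\appendix

\section{Proofs of the theorems}\label{app}

\subsection{The finite sample inequality}\label{A1}

We prove Proposition \ref{finite}. Write $H=H_n(g)$, $T=T_g$, $g_x=g(x,\cdot)$ and $g_{ij}=g(X_i,X_j)$. As is usual for positive kernels \cite{RBD10}, we introduce a sampling operator. Here it is built from the rows of the kernel:
\[
\Psi:L^2(\mu)\to\mathbb R^n,\qquad\Psi f=n^{-1/2}\big(\langle g_{X_i},f\rangle\big)_{i\le n}.
\]
We shall control the spectrum with the three quantities
\[
e_1=\|\Psi^*\Psi-T^2\|_{\HS},\qquad e_2=\|H^2-\Psi\Psi^*\|_{\HS},\qquad e_3=\|H\Psi-\Psi T\|_{\HS}.
\]

\emph{Step 1: second moments.} The operator $\Psi^*\Psi$ is the average of the independent operators $g_{X_i}\otimes g_{X_i}$. They have mean $T^2$ and Hilbert--Schmidt norm $v(X_i)$. Hence $\E e_1^2\le V/n$.

Let $G_{ij}=\langle g_{X_i},g_{X_j}\rangle$. For $i\ne j$,
\[
n^2(H^2-\Psi\Psi^*)_{ij}=\sum_{l\ne i,j}(g_{il}g_{lj}-G_{ij})-2G_{ij}.
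\]
Given $X_i$ and $X_j$, the terms of the sum are independent and centered. We have $\E g_{il}^2g_{lj}^2=V$, and $\E G_{ij}^2\le V$ by Jensen's inequality. So this entry has second moment at most $(n+2)V$. On the diagonal,
\[
n^2(H^2-\Psi\Psi^*)_{ii}=\sum_{l\ne i}\big(g_{il}^2-v(X_i)\big)-v(X_i)
\]
has second moment at most $nW$. Since $(n-1)(n+2)\le\frac98n^2$, we get $\E e_2^2\le\frac98\Delta_n(g)$.

Finally, the $i$-th row of $n^{3/2}(H\Psi-\Psi T)$ is the following element of $L^2(\mu)$:
\[
\sum_{j\ne i}\big(g_{ij}\,g_{X_j}-Tg_{X_i}\big)-Tg_{X_i}.
\]
Given $X_i$, the terms of the sum are again independent and centered, and $\E\|g_{ij}g_{X_j}\|^2=V$. The row has mean squared norm at most $nV$, so $\E e_3^2\le V/n$.

\emph{Step 2: a deterministic bound.} Let $D=(\Psi^*\Psi)^{1/2}$. Regard $\Psi$ as a map into $\mathbb R^n\oplus L^2(\mu)$, and extend $H$ by zero to this space. The polar decomposition gives $\Psi=UD$. We make $U$ an isometry by putting $Uf=(0,f)$ on $\ker D$. The operator $B=UTU^*$ has the same nonzero eigenvalues as $T$.

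For all real $\alpha$ and $\beta$, considering their signs shows that
\[
|\sq(\alpha)-\sq(\beta)|\le|\alpha^2-\beta^2|+2|\alpha-\beta|\,|\beta|.
\]
We apply this to the matrix elements between an eigenbasis of $H$ and an eigenbasis of $B$, and obtain
\begin{equation}\label{split}
\|\sq(H)-\sq(B)\|_{\HS}\le\|H^2-B^2\|_{\HS}+2\|(H-B)|B|\|_{\HS}.
\end{equation}
Since $\Psi\Psi^*=UD^2U^*$, the first term is at most $e_1+e_2$.

For the second term, put $\Gamma=D-|T|$. We claim that
\begin{equation}\label{gam}
\|D\Gamma\|_{\HS}\le e_1,\qquad\|\Gamma T\|_{\HS}=\|\Gamma|T|\|_{\HS}\le e_1,\qquad\|\Gamma^2\|_{\HS}\le e_1.
\end{equation}
The first two bounds follow by taking matrix elements between eigenbases of $D$ and $|T|$, because $\max(\alpha,\beta)|\alpha-\beta|\le|\alpha^2-\beta^2|$ for $\alpha,\beta\ge0$. The third follows by the argument of Powers and St\o rmer \cite{PS70}. With $Q=D+|T|$ we have $Q\ge\pm\Gamma$ and $D^2-T^2=(\Gamma Q+Q\Gamma)/2$. In an eigenbasis of $\Gamma$, with eigenvalues $\gamma_i$, the diagonal entries of $D^2-T^2$ are $\gamma_iQ_{ii}$, and their moduli are at least $\gamma_i^2$.

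Since $U^*\Psi\Psi^*U=D^2$, the bounds (\ref{gam}) give
\[
\|HU\Gamma\|_{\HS}^2=\|D\Gamma\|_{\HS}^2+\tr\big(\Gamma U^*(H^2-\Psi\Psi^*)U\Gamma\big)\le e_1^2+e_1e_2\le(e_1+e_2/2)^2.
\]
Furthermore, $U|T|=\Psi-U\Gamma$, so
\[
(H-B)|B|=\big(H\Psi-\Psi T-HU\Gamma+U\Gamma T\big)U^*.
\]
The Hilbert--Schmidt norm of this operator is at most $e_3+2e_1+e_2/2$. By (\ref{HW}) and (\ref{split}),
\[
\|\sq\lambda(H)-\sq\lambda(T)\|_2\le5e_1+2e_2+2e_3.
\]
Step 1 and Minkowski's inequality conclude the proof, since $(7+2\sqrt{9/8})^2<84$. $\blacksquare$

\subsection{Truncation of the kernel}\label{A2}

We define
\[
\ell(x,y)=\max\big(|h(x,y)|,m(x),m(y)\big),\qquad h_t=h\one\{\ell\le t\},\qquad L_t=h_{2t}-h_t,
\]
and write $T_t$ for the operator of $h_t$. Note that $h_t=0$ for $t<1$. By the definition of $m$,
\begin{equation}\label{row}
\E\,h_t(x,X')^2\le t\qquad\text{for all }x.
\end{equation}

On $\{t<\ell\le2t\}$, either one of $m(X),m(X')$ lies in $(t,2t]$, or both are at most $t$ and $|h|>t$. By (\ref{row}) at the level $2t$, the first case contributes at most $4a(t)$ to $\E L_t^2$. The second contributes at most $4b(t)$. Therefore
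\begin{equation}\label{layer}
\E\,L_t(X,X')^2\le4\kappa(t).
\end{equation}

Fix $s>0$ and put $t_j=2^{-j}s$. Then $h_s=\sum_{j\ge1}L_{t_j}$, and the terms have disjoint supports. We have $|L_t|\le2t$ and $\E L_t(x,X')^2\le2t$. So the moments of $h_s$ that appear in Proposition \ref{finite} satisfy
\begin{equation}\label{VW}
\sqrt V\le\sum_{j\ge1}\sqrt{8t_j\kappa(t_j)},\qquad W\le16\sum_{j\ge1}t_j^2\kappa(t_j).
\end{equation}
If $K=\sup\kappa$ is finite, this gives
\begin{equation}\label{delta}
\Delta_n(h_s)\le47K\,\frac sn+6K\,\frac{s^2}{n^2}.
\end{equation}
A union bound shows that, for $M\ge1$,
\begin{equation}\label{same}
\PP\big(H_n(h)\ne H_n(h_{Mn})\big)\le\kappa(Mn)/M.
\end{equation}

If $\kappa\to0$, then (\ref{VW}) and dominated convergence give $\Delta_n(h_n)\to0$. The fourth powers of the row norms of $H_n(h_n)$ have expected sum at most $\Delta_n(h_n)$. With (\ref{same}), this proves that $R_n\to0$ in probability, which is one half of Remark 1.

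\subsection{The spectrum of the truncated operators}\label{A3}

\begin{lem}\label{det}
Assume that $\kappa$ is bounded.
\begin{enumerate}
\item[(a)] If $\liminf_{t\to\infty}\|T_t\|<\infty$, then $h$ is the kernel of a bounded operator. If $h$ is the kernel of a bounded operator, then $\sup_t\|T_t\|<\infty$.
\item[(b)] If $\lambda(T_n)$ converges in $\ell_\infty$ along the integers, then $h$ is the kernel of a compact operator.
\item[(c)] If $\kappa\to0$ and $h$ is the kernel of $T\in\mathcal S_p$ with $2<p\le\infty$, then $\|\lambda(T_t)-\lambda(T)\|_p\to0$.
\end{enumerate}
\end{lem}

\emph{Proof.} Since $a$ is bounded, $m$ is finite almost everywhere. For $t\ge1$ we have $\PP(\ell>t)\le2K/t$. By (\ref{layer}) and the Cauchy--Schwarz inequality, $\E|L_t|\le3Kt^{-1/2}$. Summing over dyadic $t$ shows that $h$ is integrable. Thus
\begin{equation}\label{wk}
\langle f,T_tg\rangle\to\E[h(X,X')f(X)g(X')]\qquad\text{for bounded }f,g.
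\end{equation}
This gives the first statement of (a). In the rest of the proof, $h$ is the kernel of a bounded operator $T$. In case (b) this follows from what we have just shown.

For $k\ge1$, we define $\lambda_k(T)$ by the min--max formula: it is the positive part of the supremum, over $k$-dimensional subspaces, of the minimum of $\langle f,Tf\rangle$ on their unit sphere. We put $\lambda_{-k}(T)=-\lambda_k(-T)$. The operator $T$ is compact if and only if these numbers tend to zero.

\emph{Lower bound.} By density, the supremum may be restricted to subspaces of bounded functions. Applying (\ref{wk}) on a fixed such subspace, we get
\begin{equation}\label{low}
\liminf_{t\to\infty}|\lambda_k(T_t)|\ge|\lambda_k(T)|\qquad\text{for every }k.
\end{equation}
A limit of $\lambda(T_n)$ in $\ell_\infty$ is a null sequence, so (b) follows.

\emph{Upper bound.} Let $(\theta_i,\phi_i)$ be the eigenpairs of $T_t$ with $\theta_i\ne0$, where the $\phi_i$ are orthonormal. The $\phi_i$ vanish outside $\{m\le t\}$. By Bessel's inequality and (\ref{row}),
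\begin{equation}\label{bes}
\sum_i\theta_i^2\phi_i(x)^2\le t.
\end{equation}
On $\{m\le t\}^2$ we have $h-h_t=\sum_{j\ge0}N_j$, where
\[
N_j=h\,\one\{2^jt<|h|\le2^{j+1}t,\ m(x)\le t,\ m(y)\le t\}.
\]
With $\kappa^*=\sup_{u\ge t}\kappa(u)$, the definition of $b$ gives
\begin{equation}\label{Nj}
\E|N_j|\le2^{1-j}\kappa^*/t,\qquad\E N_j^2\le4\kappa^*.
\end{equation}
Let $f$ be a unit vector in the span of the $\phi_i$ with $|\theta_i|>\varepsilon$. By (\ref{bes}), $|f|\le\sqrt t/\varepsilon$. By (\ref{Nj}), $|\langle f,(T-T_t)f\rangle|\le4\kappa^*/\varepsilon^2$. The min--max formula then yields
\begin{equation}\label{up}
|\lambda_k(T_t)|\le\max\big(\varepsilon,\ |\lambda_k(T)|+4\kappa^*/\varepsilon^2\big)\qquad\text{for every }k.
\end{equation}
Taking $\varepsilon=1$ completes the proof of (a). If $\kappa\to0$ and $T$ is compact, (\ref{low}) and (\ref{up}) give convergence for each $k$. Since (\ref{up}) is uniform in $k$, the convergence holds in $\ell_\infty$.

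\emph{The case $p<\infty$.} It remains to show that $\limsup_t\|\lambda(T_t)\|_p\le\|\lambda(T)\|_p$, because this and termwise convergence imply convergence in $\ell_p$. Let $I$ be a finite set of indices, and put
\[
c_i=\operatorname{sgn}(\theta_i)|\theta_i|^{p-1},\qquad\psi=\sum_{i\in I}c_i\,\phi_i\otimes\phi_i,\qquad z=\sum_{i\in I}|\theta_i|^p.
\]
Then
\[
z=\sum_{i\in I}c_i\langle\phi_i,T\phi_i\rangle-\sum_{j\ge0}\E[N_j\psi].
\]
By H\"older's inequality, the first sum is at most $\|\lambda(T)\|_p\,z^{1-1/p}$.

To bound $\E[N_j\psi]$, we split $\psi$ according to whether $|\theta_i|>2^{-j}$ or not. By (\ref{bes}) and (a), the first part is bounded pointwise by $Ct\,2^{j(3-p)_+}$, with $C$ independent of $t$, $j$ and $I$. The second part has squared $L^2$ norm at most $2^{-j(p-2)}z$. We use (\ref{Nj}) and sum over $j$. Both series converge since $p>2$, and
\[
z\le\|\lambda(T)\|_p\,z^{1-1/p}+C'\big(\kappa^*+\sqrt{\kappa^*z}\big).
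\]
This bounds $z$ uniformly in $I$, so the inequality also holds for $z=\|\lambda(T_t)\|_p^p$. Since $\kappa^*\to0$, the claim follows. $\blacksquare$

\subsection{Proof of Theorem \ref{weak}: sufficiency}\label{A4}

\begin{lem}\label{comp}
If $\kappa\to0$, then $\|\lambda(H_n)-\lambda(T_n)\|_p\to0$ in probability for every $p>2$.
\end{lem}

\emph{Proof.} The $\ell_p$ norms decrease with $p$, so we may assume that $2<p<4$. By (\ref{same}) we may replace $H_n$ by $H_n(h_n)$. Put $t_j=2^{-j}n$ and
\[
D_j=\lambda(H_n(h_{t_j}))-\lambda(T_{t_j}),\qquad Z_j=D_{j-1}-D_j.
\]
Since $D_j=0$ for large $j$, we have $D_0=\sum_{j\ge1}Z_j$.

By (\ref{HW}) and (\ref{layer}),
\[
\E\|Z_j\|_2\le\E\|H_n(L_{t_j})\|_{\HS}+(\E L_{t_j}^2)^{1/2}\le4\sqrt{\kappa(t_j)}.
\]
By (\ref{four}) and (\ref{delta}), $\E\|Z_j\|_4\le C(K2^{-j})^{1/4}$ with an absolute constant $C$. Write $1/p=(1-\vartheta)/2+\vartheta/4$ with $0<\vartheta<1$. H\"older's inequality gives
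\[
\E\|D_0\|_p\le\sum_{j\ge1}\Big(4\sqrt{\kappa(2^{-j}n)}\Big)^{1-\vartheta}\Big(C(K2^{-j})^{1/4}\Big)^{\vartheta}.
\]
The right side tends to zero by dominated convergence. $\blacksquare$

\medskip
Lemma \ref{comp} and Lemma \ref{det}(c) show that (ii) implies (i), with $\lambda=\lambda(T)$.

\subsection{Proof of Theorem \ref{weak}: necessity}\label{A5}

\begin{lem}\label{del}
If $\lambda(H_n)$ converges in probability in $\ell_\infty$ to a deterministic $\lambda$, then $R_n\to0$ in probability.
\end{lem}

\emph{Proof.} Fix $\varepsilon>0$ and put $\Phi(\lambda)=\sum_k(\lambda_k^2-\varepsilon^2)_+$. This function is continuous on the space of null sequences, to which $\lambda$ belongs. For a symmetric matrix we write $\Phi(A)=\Phi(\lambda(A))$. It is the maximum of $\tr P(A^2-\varepsilon^2)$ over the orthogonal projections $P$.

Let $A'$ be obtained from $A$ by deleting one index, and let $u$ be the deleted column without its diagonal entry. The corresponding principal submatrix of $A^2$ is $A'^2+uu^T$. Take for $P$ the projection on the span of $u$ and of the eigenvectors of $A'^2$ with eigenvalue above $\varepsilon^2$. This gives
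\begin{equation}\label{drop}
\Phi(A)\ge\Phi(A')+|u|^2-\varepsilon^2.
\end{equation}
Omitting $u$ from the span shows that deleting indices never increases $\Phi$.

Choose $\eta\in(0,1)$ such that $\Phi(\lambda)-\Phi((1-\eta)\lambda)<\varepsilon^2$. Let $I$ be a uniform random subset of $\{1,\dots,n\}$ of size $n'=\lfloor(1-\eta)n\rfloor$, independent of the sample. The principal submatrix $H_n[I]$ has the law of $(n'/n)H_{n'}$. Hence
\[
\PP\big(\Phi(H_n)-\Phi(H_n[I])>2\varepsilon^2\big)\to0.
\]
Given the sample, the index of the largest row lies outside $I$ with probability at least $\eta$. By (\ref{drop}), the probability above is therefore at least $\eta\,\PP(R_n^2>3\varepsilon^2)$. $\blacksquare$

\begin{lem}\label{rows}
For $t\ge1$, put $\pi(t)=\PP(R_{2\lceil t\rceil}\ge1/8)$ and $\alpha(t)=t\,\PP(r_t(X)>1/2)$. Then
\[
\min(1,\alpha(t))\le24\,\pi(t),\qquad\min(1,b(t))\le6\,\pi(t),\qquad a(t)\le\sum_{j\ge0}2^{-j}\alpha(2^jt).
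\]
\end{lem}

\emph{Proof.} Let $n=\lceil t\rceil$, so that $t\le n\le2t$.

With probability at least $1-e^{-\alpha(t)}\ge\frac12\min(1,\alpha(t))$, some $i\le n$ satisfies $r_t(X_i)>1/2$. Condition on $X_1,\dots,X_n$, take the first such $i$, and put
\[
Y=\sum_{n<j\le2n}\min\big(h(X_i,X_j)^2,t^2\big).
\]
Then $\E Y\ge t^2/2$ and $\E Y^2\le(\E Y)^2+t^2\,\E Y\le3(\E Y)^2$. By the Paley--Zygmund inequality, $Y\ge t^2/4$ with probability at least $1/12$. In that case $R_{2n}\ge t/(4n)\ge1/8$. This proves the first bound.

Next, let $Z$ count the pairs $i\le n<j\le2n$ with $|h(X_i,X_j)|>t$, $m(X_i)\le t$ and $m(X_j)\le t$. Then $\E Z\ge b(t)$. Given one point of a pair, this event has probability at most $1/t$. Hence
\[
\E Z^2\le(\E Z)^2+(1+2n/t)\,\E Z\le(\E Z)^2+5\,\E Z,
\]
and $\PP(Z\ge1)\ge\E Z/(5+\E Z)\ge\frac16\min(1,b(t))$. When $Z\ge1$ we have $R_{2n}\ge1/4$. This proves the second bound.

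Finally, $r_u\le(u/s)r_s$ for $u\ge s$. If $m(x)>t$, then $r_u(x)>1$ for some $u>t$, and so $r_{2^jt}(x)>1/2$ for some $j\ge0$. A union bound gives the third inequality. $\blacksquare$

\medskip
By Lemma \ref{rows}, $R_n\to0$ in probability implies $\kappa\to0$. This completes Remark 1.

Now assume (i). Lemma \ref{del} and Lemma \ref{rows} give $\kappa\to0$. By Lemma \ref{comp}, $\lambda(T_n)\to\lambda$ in $\ell_\infty$. By Lemma \ref{det}(b), $h$ is the kernel of a compact operator $T$, and by Lemma \ref{det}(c) with $p=\infty$, $\lambda(T)=\lambda$. Since $\lambda\in\ell_p$, we have $T\in\mathcal S_p$. $\blacksquare$

\subsection{Proof of Theorem \ref{tight}}

Suppose first that $K=\sup\kappa$ is finite. For $M\ge1$, (\ref{main}) and (\ref{delta}) give
\begin{equation}\label{nrm}
\E\big(\|H_n(h_{Mn})\|^2-\|T_{Mn}\|^2\big)^2\le CKM^2,
\end{equation}
with an absolute constant $C$. By (\ref{same}), $H_n=H_n(h_{Mn})$ with probability at least $1-K/M$.

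If $h$ is the kernel of a bounded operator, then $\sup_t\|T_t\|<\infty$ by Lemma \ref{det}(a). Taking $M$ large in (\ref{nrm}) shows that $\|H_n\|$ is bounded in probability. Conversely, if $\|H_n\|$ is bounded in probability, then (\ref{nrm}) with $M=\max(1,4K)$ shows that $\|T_{Mn}\|$ is bounded. By Lemma \ref{det}(a), $h$ is the kernel of a bounded operator.

Both properties are unchanged when $h$ is multiplied by a positive constant. It remains to show that, if $\|H_n\|$ is bounded in probability, some $ch$ has a bounded tail function. Choose $c$ such that $\PP(c\|H_n\|\ge1/8)\le1/48$ for all $n$. Since $R_n\le\|H_n\|$, Lemma \ref{rows} applied to $ch$ gives $\alpha\le1/2$, $b\le1/8$ and $a\le1$ on $[1,\infty)$. $\blacksquare$

\subsection{Proof of Theorem \ref{strong}}

Suppose that $\sup_n\|H_n\|$ is finite with positive probability. After multiplying $h$ by a positive constant, we may assume that $\sup_n\|H_n\|<1/16$ with positive probability.

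For $k\ge0$, let $R^{(k)}$ be the statistic $R_{2^{k+1}}$ computed from the points $X_i$ with $2^{k+1}<i\le2^{k+2}$. These variables are independent, and $R^{(k)}\le2\|H_{2^{k+2}}\|$. So, with positive probability, none of the events $\{R^{(k)}\ge1/8\}$ occurs. By the second Borel--Cantelli lemma, $\sum_k\pi(2^k)<\infty$.

Lemma \ref{rows} now gives $\sum_k\kappa(2^k)<\infty$. In particular $m$ is finite almost everywhere, and (\ref{layer}) yields
\[
\E\,h(X,X')^2\le1+4\sum_{k\ge0}\kappa(2^k)<\infty.
\]
This is the contrapositive of the theorem. $\blacksquare$

\end{document}
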